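\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}

\title{Pr\"ufer domains without the two-generator property over every field}
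\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gilmer's two-generator question for Pr\"ufer domains has so far been answered only by examples from real algebra. We answer it over every field, including those of positive characteristic, by constructing an $n$-dimensional Pr\"ufer domain with algebraically closed fraction field and an ideal all of whose powers need $n+1$ generators. We also find the exact bound for Pr\"ufer domains in a rational function field. The obstruction is an intersection number.
\end{abstract}

\maketitle

\section{Introduction}

Two elements suffice to generate any ideal of a Dedekind domain. In the 1960s, Gilmer asked if the same is true of the finitely generated ideals of a Pr\"ufer domain; see \cite{GH,OR}. Counterexamples have been known since 1979, but they come from real algebra. To our knowledge, the question has stayed open in positive characteristic and for algebras over $\C$. We show that counterexamples exist over every field, and we determine how many generators can be needed.

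All rings below are commutative and unital. A \emph{Pr\"ufer domain} is a domain whose nonzero finitely generated ideals are invertible. We write $\mu(M)$ for the least number of generators of a module $M$. A domain has the \emph{two-generator property} if $\mu(I)\le2$ for each finitely generated ideal $I$. For elements $f_1,\ldots,f_r$ of the fraction field, $(f_1,\ldots,f_r)$ is the fractional ideal that they generate. Clearing denominators turns it into an ideal without changing $\mu$.

Heitmann proved that $\mu(I)\le n+1$ for every finitely generated ideal $I$ of a Pr\"ufer domain of Krull dimension $n$ \cite{Heitmann76}. Sch\"ulting found an ideal needing three generators in the real holomorphy ring of $\R(x,y)$ \cite{Schuelting}. Swan showed that Heitmann's bound is attained for every $n$ by suitable $\R$-algebras \cite{Swan}, and Kucharz obtained corresponding results for real holomorphy rings \cite{Kucharz}. These lower bounds depend on real points or on orderings. They are surveyed in \cite{OR}, and the introduction of \cite{Olberding} describes such real constructions as the only known source of examples.

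Fix an arbitrary field $k$, an integer $n\ge1$, and indeterminates $x_1,\ldots,x_n$, and write $k(x)=k(x_1,\ldots,x_n)$. The fractional ideal that we study is
\begin{equation}\label{eq:ideal}
  I=(1,x_1,\ldots,x_n).
\end{equation}

\begin{theorem}\label{thm:main}
There is a Pr\"ufer domain $R\supset k$ of Krull dimension $n$, whose fraction field is an algebraically closed extension of $k(x)$, such that
\[
  \mu\bigl((I^m)^{\oplus e}\bigr)=n+e\qquad\text{for all }m,e\ge1.
\]
In particular, every positive power of $I$ needs $n+1$ generators.
\end{theorem}

In a real holomorphy ring, by contrast, the square of every finitely generated ideal is principal. The fraction field in Theorem~\ref{thm:main} has infinite transcendence degree over $k$. If it is required to be $k(x)$, the answer depends on $k$.

\begin{theorem}\label{thm:rational}
Let $R$ range over the Pr\"ufer domains that contain $k$ and have fraction field $k(x_1,\ldots,x_n)$, and let $J$ range over their finitely generated ideals. The largest value of $\mu(J)$ is $n$ if $k$ is algebraically closed, and $n+1$ otherwise.
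\end{theorem}

Thus the two-generator property already fails for a Pr\"ufer domain with fraction field $\mathbb F_2(x,y)$. It holds for every Pr\"ufer $\C$-algebra with fraction field $\C(x,y)$, and it fails for one with fraction field $\C(x,y,z)$.

The method for Theorem~\ref{thm:main} comes from H\"agg and M\"ortberg's recent B\'ezout domain that is not an elementary divisor domain \cite{HM}, which also settles the stacked-bases question for Pr\"ufer domains \cite{Chen}. They principalize each two-generated ideal by a weighted blow-up construction, return to an affine scheme by Jouanolou's device \cite{Jouanolou}, and carry an obstruction through all finite stages. Swan's construction \cite{Swan}, the closest earlier work on the present problem, also treats the ideals one at a time. In geometric terms, it returns to an affine scheme by deleting a divisor without real points. Jouanolou's device needs no such divisor, and so it is available over any field.

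Three changes to the method of \cite{HM} are needed. We make ideals invertible instead of principal. We replace the M\"obius bundle by an intersection number on a compactification of each stage; the stages may then be singular, and no resolution of singularities is used. Finally, the device introduces infinitely many variables, so we must bring the Krull dimension back to $n$. We do this by deleting the subvarieties that are too small to affect the intersection number. This last step is in the spirit of Claborn's passage from Krull domains to Dedekind domains \cite{Claborn}.

\bigskip

\paragraph{\textbf{Outline}} The obstruction is set up in Section~\ref{sec:obstruction}, and the algebraic facts that we need are collected in Section~\ref{sec:tools}. In Section~\ref{sec:invertible} we show that the obstruction survives at every finite stage. Theorem~\ref{thm:main} is proved in Section~\ref{sec:construction} and Theorem~\ref{thm:rational} in Section~\ref{sec:rational}.

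\bigskip

\paragraph{\textbf{Use of AI}} This article was written by Anthropic's Claude. Its proofs have not been checked in a proof assistant.

\bigskip

\section{The numerical obstruction}\label{sec:obstruction}

A \emph{variety} is an integral separated scheme of finite type over $k$. It need not be smooth or geometrically integral.

\subsection{Intersection numbers}
We use Chow groups and Chern classes as in \cite[Chapters~1--3]{Fulton}. On a projective variety $Y$, the degree homomorphism $\CH_0(Y)\to\Z$ sends a closed point $y$ to $[k(y):k]$. For line bundles $M_1,\ldots,M_r$ on $Y$ and $\alpha\in\CH_r(Y)$, put
\[
  (M_1\cdots M_r\cdot\alpha)=\deg\bigl(c_1(M_1)\cdots c_1(M_r)\cap\alpha\bigr).
\]
This integer is symmetric and multilinear in the $M_i$, and it obeys the projection formula \cite[Proposition~2.5]{Fulton}.

\begin{lemma}\label{lem:vanishing}
Let $W$ be a closed subvariety of dimension $r$ of a projective variety $Y$, and let $M_1,\ldots,M_r$ be line bundles on $Y$. Suppose that $s\ge1$ of the restrictions $M_i|_W$ are pulled back along a morphism $g:W\to Z$, where $Z$ is a projective variety with $\dim Z<s$. Then $(M_1\cdots M_r\cdot[W])=0$.
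\end{lemma}

\begin{proof}
Say $M_i|_W=g^*M_i'$ for $i\le s$, and put $\beta=c_1(M_{s+1})\cdots c_1(M_r)\cap[W]\in\CH_s(W)$. By the projection formula, the number in question is $(M_1'\cdots M_s'\cdot g_*\beta)$. But $\CH_s(Z)=0$.
\end{proof}

\subsection{Generators and supports}
Let $U$ be an open subset of a variety $Y$. We say that a class in $\CH_r(Y)$ is \emph{supported outside $U$} if it is represented by a cycle whose components lie in $Y\setminus U$. This happens exactly when its restriction to $U$ is zero \cite[Proposition~1.8]{Fulton}.

\begin{lemma}\label{lem:support}
Let $L$ be a line bundle on a variety $Y$, let $U\subset Y$ be a nonempty open subset, and let $e\ge1$. If $L^{\oplus e}|_U$ is generated by $n+e-1$ sections, then $\binom{n+e-1}{n}\,c_1(L)^n\cap[Y]$ is supported outside $U$.
\end{lemma}

\begin{proof}
The kernel $\mathcal E$ of a surjection $\cO_U^{\oplus(n+e-1)}\to L^{\oplus e}|_U$ is locally free of rank $n-1$. By \cite[Theorem~3.2]{Fulton}, we have $c_n(\mathcal E)=0$ and $c(\mathcal E)=(1+c_1(L))^{-e}$ as operators on $\CH_*(U)$. The term of degree $n$ in the second identity gives $\binom{n+e-1}{n}\,c_1(L)^n\cap[U]=0$.
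\end{proof}

Let $K$ be a field extension of $k(x)$. A \emph{model in $K$} is a projective variety $Y$, with inclusions $k(x)\subset k(Y)\subset K$, on which $(1:x_1:\cdots:x_n)$ defines a morphism $Y\to\PP^n$. We write $H$ for the pullback of $\cO(1)$ to $Y$. For a nonempty open subset $U\subset Y$, we regard $\cO(U)$ as a subring of $K$.

\begin{lemma}\label{lem:finite-stage}
Let $R\supset k$ be a domain with fraction field $K$, and let $I$ be its fractional ideal \eqref{eq:ideal}. Suppose that $\mu((I^m)^{\oplus e})<n+e$ for some $m,e\ge1$. Then there is a finite set $S\subset R$ with the following property. If $U$ is a nonempty open subset of a model $Y$ in $K$ and $S\subset\cO(U)$, then
\[
  m^n\binom{n+e-1}{n}\,c_1(H)^n\cap[Y]
\]
is supported outside $U$.
\end{lemma}

\begin{proof}
The submodule $(I^m)^{\oplus e}$ of $K^e$ is generated by the products of the standard basis vectors with the monomials in $x_1,\ldots,x_n$ of degree at most $m$. By assumption, it has a second generating family with $n+e-1$ members. Express the members of each family in terms of the other, and let $S$ be the set of coefficients that occur.

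If $S\subset\cO(U)$, then both families lie in $k(Y)^e$, and they generate the same $\cO_U$-submodule of the constant sheaf $k(Y)^e$. The bundle $H^{\otimes m}$ is generated by the monomials of degree $m$ in the homogeneous coordinates $X_0,\ldots,X_n$. Division by $X_0^m$ therefore identifies $(H^{\otimes m})^{\oplus e}|_U$ with that submodule. Now apply Lemma~\ref{lem:support} to $L=H^{\otimes m}$.
\end{proof}

\section{Algebraic tools}\label{sec:tools}

\subsection{Pr\"ufer domains}
Let $A$ be a domain with fraction field $K$. Then $A$ is Pr\"ufer if and only if $(1,f)$ is invertible for every $f\in K$, and also if and only if its localizations at prime ideals are valuation rings \cite[Theorem~22.1]{Gilmer}.

\begin{lemma}\label{lem:overring}
Let $A$ be a Pr\"ufer domain with fraction field $K$, and let $A\subset R\subset K$ be a ring. Then $R$ is a Pr\"ufer domain, and $\Spec R\to\Spec A$ is injective.
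\end{lemma}

\begin{proof}
Let $P$ be a prime ideal of $R$. The local ring $R_P\subset K$ dominates the valuation ring $A_{P\cap A}$, so the two are equal. Hence $R_P$ is a valuation ring, and $P$ is determined by $P\cap A$.
\end{proof}

\subsection{Jouanolou's device on the projective line}
Let $\Delta\subset\PP^1\times\PP^1$ be the diagonal, and put
\[
  Q=(\PP^1\times\PP^1)\setminus\Delta,\qquad N=\cO_{\PP^1\times\PP^1}(-1,1).
\]
The first projection $Q\to\PP^1$ is an affine-line bundle with affine total space, the simplest case of \cite[Lemme~1.5]{Jouanolou}.

\begin{lemma}\label{lem:quadric}
Let $f\ne t$ be elements of a field $K\supset k$, and put $u=1/(f-t)$.
\begin{enumerate}
\item The variety $Q$ is affine, and evaluation at the point $(f,t)\in Q(K)$ maps $\cO(Q)$ onto the ring $k[u,fu,tu,ftu]$.
\item If a subring $A\subset K$ contains this ring, then $f$ and $t$ lie in the fraction field of $A$, and $(1,f)$ is an invertible fractional ideal of $A$.
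\item The line bundle $N|_\Delta$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
In coordinates $((a_0:a_1),(b_0:b_1))$, the diagonal is cut out by $\delta=a_1b_0-a_0b_1$, so it is a hyperplane section in the Segre embedding. Hence $Q$ is affine, and $\cO(Q)$ is generated by the four functions $a_ib_j/\delta$. Evaluating them at $((1:f),(1:t))$ gives (1).

For (2), we have $f=fu/u$ and $t=tu/u$. The product $(1,f)(u,tu)$ lies in $A$ and contains $fu-tu=1$. Assertion (3) holds because the two projections agree on $\Delta$.
\end{proof}

Suppose that $f=b/a$ with $a,b$ in a finitely generated $k$-domain $B$, and that $t$ is transcendental over $B$. Then $\Spec B[u,fu,tu,ftu]$ is the pullback of $Q\to\PP^1$ to the blow-up of the ideal $(a,b)$. Adjoining these four elements is thus our counterpart of the torsor step of \cite{HM}.

\subsection{Upper bounds}
We quote two theorems. The first is the non-Noetherian form of Forster's bound.

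\begin{theorem}[Heitmann \cite{Heitmann76,Heitmann84}; see also \cite{CLQ}]\label{thm:heitmann}
Over a ring of Krull dimension $d$, a finitely generated projective module of constant rank $e$ can be generated by $d+e$ elements.
\end{theorem}

The second is used only in Subsection~\ref{subsec:closed}. Murthy proved it under a hypothesis on torsion in $K_0$, which Krishna showed to be always satisfied.

\begin{theorem}[Murthy \cite{Murthy}, Krishna \cite{Krishna}]\label{thm:murthy}
Let $B$ be a finitely generated domain of dimension $n\ge2$ over an algebraically closed field, and let $P$ be a finitely generated projective $B$-module of rank $n$. Put
\[
  \varepsilon(P)=\sum_{i=0}^n(-1)^i[\Lambda^iP^*]\in K_0(B).
\]
Then $\varepsilon(P)$ is an integer combination of classes $[B/\fm]$, where $\fm$ is maximal and $B_\fm$ is regular. If $\varepsilon(P)=0$, then $P$ has a direct summand isomorphic to $B$.
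\end{theorem}

\section{Making ideals invertible while preserving the obstruction}\label{sec:invertible}

We now apply Lemma~\ref{lem:quadric} to every element of a large field. Since $k$ may be uncountable, the stages are indexed by finite sets instead of integers.

\subsection{The finite stages}
Let $K_0$ be an algebraic closure of $k(x)$, and put $K_{-1}=\emptyset$. Given $K_i$, choose an independent indeterminate $t_f$ for each $f\in K_i\setminus K_{i-1}$, and let $K_{i+1}$ be an algebraic closure of the field that they generate over $K_i$. In this section and the next,
\[
  K=\bigcup_{i\ge0}K_i.
\]
This field is algebraically closed. Every $f\in K$ has a \emph{companion} $t_f\ne f$, and the family $(t_f)_{f\in K}$ is a transcendence basis of $K$ over $k(x)$.

\begin{notation}\label{not:stages}
For $f\in K$, put $u_f=1/(f-t_f)$. For a finite set $F\subset K$, put
\[
  A_F=k[u_f,\ fu_f,\ t_fu_f,\ ft_fu_f:\ f\in F].
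\]
By Lemma~\ref{lem:quadric}(1), $\Spec A_F$ is the closure of the point $((f,t_f))_{f\in F}$ in the affine variety $Q^F$.
\end{notation}

\begin{definition}\label{def:small}
A finite set $F\subset K$ is \emph{admissible} if its elements can be listed without repetition as $f_1,\ldots,f_r$ so that each $f_j$ is algebraic over $k(x)(t_{f_1},\ldots,t_{f_{j-1}})$.

For any finite set $E\subset K$, a prime ideal $\fp$ of $A_E$ is \emph{small} if $\dim A_E/\fp<|E|$. The set $E$ is regarded as part of the data of a small prime.
\end{definition}

\begin{lemma}\label{lem:admissible}
\leavevmode
\begin{enumerate}
\item Every finite subset of $K$ is contained in an admissible set.
\item Small primes are nonzero.
\item If $F$ is admissible, then every prime ideal of $A_F$ of height greater than $n$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
A union of two admissible sets is admissible: concatenate the lists and keep the first occurrence of each element. For (1), it is therefore enough to treat a single element $f\in K_i$, which we do by induction on $i$. If $i=0$, then $\{f\}$ is admissible. Otherwise, $f$ is algebraic over $k(x)(t_g:g\in G)$ for a finite set $G\subset K_{i-1}$. By induction, $G$ lies in an admissible set $G'$, and then $G'\cup\{f\}$ is admissible.

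The fraction field of $A_E$ contains the $|E|$ algebraically independent elements $t_f$, $f\in E$. Hence $\dim A_E\ge|E|$, which proves (2).

If $F$ is admissible, then every element of $A_F$ is algebraic over $k(x)(t_f:f\in F)$. Thus $\dim A_F\le n+|F|$, and (3) follows.
\end{proof}

\subsection{Compactifications}
Fix an admissible set $F=\{f_1,\ldots,f_r\}$, listed as in Definition~\ref{def:small}, and write $t_j=t_{f_j}$. Let
\[
  Y_F\subset\PP^n\times(\PP^1\times\PP^1)^r
\]
be the closure, with its reduced structure, of the $K$-point $((1:x_1:\cdots:x_n),(f_1,t_1),\ldots,(f_r,t_r))$. It is a model in $K$. Its function field is a finite extension of $k(x)(t_1,\ldots,t_r)$, so $\dim Y_F=n+r$.

Let $Y_F^\circ\subset Y_F$ be the preimage of $Q^r$. The elements of $A_F$ are regular functions on $Y_F^\circ$, and for each $E\subset F$ the projection induces a morphism $Y_F^\circ\to\Spec A_E$.

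\begin{definition}\label{def:large}
An open subset of $Y_F$ is \emph{large} if it is obtained from $Y_F^\circ$ by deleting the preimages of finitely many closed sets $V(\fp)\subset\Spec A_E$, where $E\subset F$ and $\fp$ is a small prime of $A_E$. The set $E$ may vary with $\fp$.
\end{definition}

A large open subset contains the generic point of $Y_F$, by Lemma~\ref{lem:admissible}(2).

Let $L_j$ and $T_j$ be the pullbacks of $\cO(1)$ along the morphisms $f_j,t_j:Y_F\to\PP^1$. Then $N_j=L_j^{-1}\otimes T_j$ is the pullback of $N$ along $(f_j,t_j)$. Define
\begin{equation}\label{eq:functional}
  \lambda_F:\CH_r(Y_F)\longrightarrow\Z,\qquad
  \lambda_F(\alpha)=(N_1\cdots N_r\cdot\alpha).
\end{equation}

\begin{lemma}\label{lem:positive}
We have $\lambda_F\bigl(c_1(H)^n\cap[Y_F]\bigr)>0$.
\end{lemma}

\begin{proof}
Expand $(H^n\cdot N_1\cdots N_r\cdot[Y_F])$ by multilinearity, choosing either $L_j^{-1}$ or $T_j$ in the $j$th place. Consider a term in which some $L_j^{-1}$ is chosen, and let $j$ be the least such index. This term contains the $n+j$ factors
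\[
  \underbrace{H,\ldots,H}_{n},\quad T_1,\ldots,T_{j-1},\quad L_j^{-1}.
\]
They are pulled back from the image $Z$ of $Y_F$ in $\PP^n\times(\PP^1)^j$ under $(x,t_1,\ldots,t_{j-1},f_j)$. Since $f_j$ is algebraic over $k(x)(t_1,\ldots,t_{j-1})$, we have $\dim Z=n+j-1$. The term vanishes by Lemma~\ref{lem:vanishing}.

Only $(H^n\cdot T_1\cdots T_r\cdot[Y_F])$ remains. By the projection formula, it is the degree of the dominant, generically finite morphism $(x,t_1,\ldots,t_r):Y_F\to\PP^n\times(\PP^1)^r$, and so it is positive.
\end{proof}

\begin{lemma}\label{lem:boundary}
If $U\subset Y_F$ is large, then $\lambda_F$ vanishes on every class supported outside $U$.
\end{lemma}

\begin{proof}
Let $W\subset Y_F\setminus U$ be a closed subvariety of dimension $r$, with generic point $w$. We show that $\lambda_F([W])=0$.

Suppose first that $w\notin Y_F^\circ$. Then some $(f_j,t_j)$ maps $W$ into $\Delta$, so $N_j|_W$ is trivial by Lemma~\ref{lem:quadric}(3). Lemma~\ref{lem:vanishing} applies with $s=1$ and $Z=\Spec k$.

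Otherwise, $w$ maps into $V(\fp)$ for some $E\subset F$ and some small prime $\fp$ of $A_E$. The projection $Y_F\to(\PP^1\times\PP^1)^E$ then maps $W$ into the closure $Z$ of $V(\fp)$, and $\dim Z<|E|$. The $|E|$ bundles $N_j|_W$ with $f_j\in E$ are pulled back from $Z$. Lemma~\ref{lem:vanishing} applies with $s=|E|$.
\end{proof}

\subsection{Persistence of the obstruction}

\begin{proposition}\label{prop:persistence}
Let $F\subset K$ be admissible, and let $U\subset Y_F$ be large. Then no nonzero integer multiple of $c_1(H)^n\cap[Y_F]$ is supported outside $U$.
\end{proposition}

\begin{proof}
The homomorphism $\lambda_F$ is nonzero on every such multiple by Lemma~\ref{lem:positive}. It is zero on the classes supported outside $U$ by Lemma~\ref{lem:boundary}.
\end{proof}

\section{Construction of the Pr\"ufer domain}\label{sec:construction}

\begin{construction}\label{construction:ring}
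The rings $A_F$, for finite $F\subset K$, form a directed family. Let $A$ be their union. By Lemma~\ref{lem:quadric}(2), its fraction field is $K$, and $(1,f)$ is invertible for every $f\in K$. Thus $A$ is a Pr\"ufer domain.

If $\fp$ is a small prime of some $A_E$, then $\fp A$ is finitely generated, and it is nonzero by Lemma~\ref{lem:admissible}(2). It is therefore invertible. Put
\begin{equation}\label{eq:ring}
  R=A\bigl[(\fp A)^{-1}:\ E\subset K\text{ finite},\ \fp\subset A_E\text{ small}\bigr]\subset K.
\end{equation}
Then $\fp R=R$ for every small prime $\fp$.
\end{construction}

\begin{proposition}\label{prop:pruefer}
The ring $R$ is a Pr\"ufer domain with fraction field $K$, and $\dim R\le n$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:overring}. Let $P_0\subsetneq\cdots\subsetneq P_d$ be prime ideals of $R$. Their contractions to $A$ are distinct by the same lemma. By Lemma~\ref{lem:admissible}(1), their contractions to $A_F$ are distinct for some admissible set $F$. Hence $\fp=P_d\cap A_F$ has height at least $d$. It is not small, because $\fp R\subset P_d$. Lemma~\ref{lem:admissible}(3) now gives $d\le n$.
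\end{proof}

\begin{lemma}\label{lem:regular}
For every finite set $S\subset R$, there are an admissible set $F$ and a large open subset $U\subset Y_F$ with $S\subset\cO(U)$.
\end{lemma}

\begin{proof}
By \eqref{eq:ring}, $S$ lies in a ring $A_G[y_1,\ldots,y_s]$, where $G\subset K$ is finite and $y_i\in(\fp_iA)^{-1}$ for a small prime $\fp_i$ of some $A_{E_i}$. Choose finite generating sets $\Sigma_i$ of the ideals $\fp_i$. The finitely many products $y_ia$ with $a\in\Sigma_i$ lie in $A$. By Lemma~\ref{lem:admissible}(1), they all lie in $A_F$ for some admissible set $F$ containing $G,E_1,\ldots,E_s$.

Let $U$ be the large open subset of $Y_F$ defined by $\fp_1,\ldots,\fp_s$. Then $A_F\subset\cO(U)$. At each point of $U$ and for each $i$, some $a\in\Sigma_i$ is a unit, so $y_i=(y_ia)/a$ is regular there. Hence $S\subset\cO(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
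Let $R$ be the ring \eqref{eq:ring}. Proposition~\ref{prop:pruefer} shows that it is a Pr\"ufer domain of dimension at most $n$, and its fraction field $K$ is algebraically closed.

Suppose that $\mu((I^m)^{\oplus e})<n+e$ for some $m,e\ge1$. Let $S\subset R$ be the finite set given by Lemma~\ref{lem:finite-stage}, and choose $F$ and $U$ for it by Lemma~\ref{lem:regular}. Then a positive multiple of $c_1(H)^n\cap[Y_F]$ is supported outside $U$, which Proposition~\ref{prop:persistence} rules out.

The module $(I^m)^{\oplus e}$ is projective of rank $e$, because $R$ is Pr\"ufer. Theorem~\ref{thm:heitmann} therefore gives
\[
  n+e\le\mu\bigl((I^m)^{\oplus e}\bigr)\le\dim R+e\le n+e.
\]
Equality holds throughout, and in particular $\dim R=n$.
\end{proof}

\section{Rational function fields}\label{sec:rational}

From now on $K=k(x)$, so no companions are available.

\subsection{Fields that are not algebraically closed}
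In this case an affine open subset of $\PP^1$ can take the place of $Q$. The resulting rings are the Pr\"ufer domains of Dress, Gilmer, and Roquette \cite{Dress,Gilmer69,Roquette}, and for $k=\R$ the next proposition goes back to \cite{Schuelting,Swan,Kucharz}. We replace the topology of real points by a count of degrees of closed points, as in algebraic proofs of the Borsuk--Ulam theorem \cite[Chapter~4]{Pfister}.

\begin{proposition}\label{prop:nonclosed}
Let $p\in k[T]$ be irreducible of degree $d\ge2$, and put
\[
  R=k\bigl[f^j/p(f):\ f\in K,\ 0\le j\le d\bigr].
\]
Then $R$ is a Pr\"ufer domain with fraction field $K$, and $\mu(I)=n+1$.
\end{proposition}

\begin{proof}
The denominators are nonzero, since $k$ is algebraically closed in $K$. Every $f\in K$ is the quotient of $f/p(f)$ by $1/p(f)$, and
\[
  (1,f)^d=(1,f,\ldots,f^d)=p(f)R.
\]
So $R$ has fraction field $K$ and is a Pr\"ufer domain.

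Suppose that $\mu(I)\le n$, and let $S$ be given by Lemma~\ref{lem:finite-stage} with $m=e=1$. There is a finite set $F\subset K$ such that $S$ lies in the $k$-algebra generated by the elements $f^j/p(f)$ with $f\in F$. Let $Y$ be the closure of the $K$-point $((1:x_1:\cdots:x_n),(f)_{f\in F})$ in $\PP^n\times(\PP^1)^F$. Let $z\in\PP^1$ be the closed point defined by $p$, and let $U\subset Y$ be the complement of the preimages of $z$ under the morphisms $f:Y\to\PP^1$, $f\in F$. The functions $T^j/p(T)$ with $0\le j\le d$ are regular on $\PP^1\setminus\{z\}$, so $S\subset\cO(U)$.

It follows that the zero-cycle class $c_1(H)^n\cap[Y]$ is supported outside $U$. The residue field of every closed point outside $U$ contains a copy of $k[T]/(p)$. Hence the degree of this class is divisible by $d$. But its degree is $1$, because $Y\to\PP^n$ is birational.
\end{proof}

\subsection{Algebraically closed fields}\label{subsec:closed}
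Assume that $k$ is algebraically closed and $n\ge2$, and let $R\supset k$ be a Pr\"ufer domain with fraction field $K$. By a \emph{stage} we now mean a finitely generated $k$-subalgebra of $R$ with fraction field $K$. The ring $R$ is the directed union of its stages. Every nonzero ideal $\fa$ of a stage becomes invertible in a larger stage, since the invertibility of $\fa R$ is expressed by finitely many elements and equations.

\begin{lemma}\label{lem:point}
Let $B$ be a stage, and let $\fm$ be a maximal ideal such that $B_\fm$ is regular. Then $[B/\fm]\in K_0(B)$ maps to zero in $K_0(B')$ for some stage $B'\supset B$.
\end{lemma}

\begin{proof}
We move the class to an infinitely near point, chosen so that a later stage misses it.

The ring $B_\fm$ is regular of dimension at least two, so it is not Pr\"ufer. By Lemma~\ref{lem:overring}, there is an element $f\in R\setminus B_\fm$. Write $f=a_0/b_0$ with $a_0,b_0$ coprime in the factorial ring $B_\fm$; then $b_0$ is not a unit. Put $Y_0=\Spec B$, and let $y_0$ be the point $\fm$. By coprimality, there is an integral curve through $y_0$ on which $b_0$ vanishes identically and $a_0$ does not. Let $\nu_0:C\to Y_0$ be its normalization, and choose a point $c\in C$ over $y_0$.

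Define $\rho_i:Y_{i+1}\to Y_i$ inductively as the blow-up of the smooth closed point $y_i$. Let $\nu_{i+1}:C\to Y_{i+1}$ be the lift of $\nu_i$, and put $y_{i+1}=\nu_{i+1}(c)$. Let $\pi_i$ be a local equation of the exceptional divisor at $y_{i+1}$. Its pullback to $C$ is nonzero and vanishes at $c$.

Suppose that $a_i$ and $b_i$ are regular at $y_i$, that $\nu_i^*b_i=0\ne\nu_i^*a_i$, and that $a_i$ vanishes at $y_i$. Then $a_{i+1}=a_i/\pi_i$ and $b_{i+1}=b_i/\pi_i$ are regular at $y_{i+1}$. Moreover, $\nu_{i+1}^*b_{i+1}=0$, and $\nu_{i+1}^*a_{i+1}$ has smaller order at $c$ than $\nu_i^*a_i$. We therefore reach an index $s\ge0$ for which $a_s$ is a unit at $y_s$. Thus
\begin{equation}\label{eq:pole}
  1/f=b_s/a_s\ \text{ lies in the maximal ideal of }\cO_{Y_s,y_s}.
\end{equation}

Next we show that
\begin{equation}\label{eq:pullback}
  \rho_i^*[\cO_{y_i}]=[\cO_{y_{i+1}}]
\end{equation}
in the Grothendieck group of perfect complexes on $Y_{i+1}$, where $\cO_y$ denotes the structure sheaf of the reduced point $y$. The sheaves that occur below are supported in the smooth locus, so they are perfect. Let $D\cong\PP^{n-1}$ be the exceptional divisor. Near $y_i$, resolve $\cO_{y_i}$ by the Koszul complex of a regular system of parameters. After pullback, the map $\cO^{\oplus n}\to\cO$ given by these parameters has image $\cO(-D)$, and its kernel is a vector bundle that restricts to $\Omega_D(1)$ on $D$. Hence the pulled-back complex has homology sheaves $\Lambda^j(\Omega_D(1))$, for $0\le j\le n-1$. These are also the terms of the Koszul resolution of $\cO_{y_{i+1}}$ on $D$, given by a section of the dual of $\Omega_D(1)$ with zero scheme $y_{i+1}$. Taking alternating sums proves \eqref{eq:pullback}.

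The projective birational morphism $Y_s\to\Spec B$ is the blow-up of a nonzero ideal $\fa$ \cite[Theorem~II.7.17]{Hartshorne}. Choose a stage $B'\supset B[f]$ in which $\fa B'$ is invertible. Then $\Spec B'\to\Spec B$ factors through a birational morphism $g:\Spec B'\to Y_s$. Since $f\in B'$, \eqref{eq:pole} shows that the image of $g$ does not contain $y_s$. By \eqref{eq:pullback}, the image of $[B/\fm]$ in $K_0(B')$ is $g^*[\cO_{y_s}]=0$.
\end{proof}

\begin{proposition}\label{prop:closed}
Every finitely generated ideal of $R$ can be generated by $n$ elements.
\end{proposition}

\begin{proof}
A nonzero finitely generated ideal has the form $\fa R$, where $\fa$ is an invertible ideal of a stage $B$. By Theorem~\ref{thm:murthy}, the class $\varepsilon(\fa^{\oplus n})$ is a combination of finitely many classes $[B/\fm]$ with $B_\fm$ regular. By Lemma~\ref{lem:point}, it maps to zero in $K_0(B')$ for some stage $B'\supset B$. Its image is $\varepsilon((\fa B')^{\oplus n})$, so Theorem~\ref{thm:murthy} shows that $(\fa B')^{\oplus n}$ has a direct summand isomorphic to $B'$. This means that $\sum_{i=1}^na_ib_i=1$ for some $a_i\in\fa B'$ and $b_i\in(\fa B')^{-1}$. Then $a_1,\ldots,a_n$ generate $\fa B'$, and hence they generate $\fa R$.
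\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
The Krull dimension of a $k$-domain is at most its transcendence degree. So $\mu(J)\le n+1$ in all cases, by Theorem~\ref{thm:heitmann}. If $k$ is not algebraically closed, Proposition~\ref{prop:nonclosed} attains this bound.

Let $k$ be algebraically closed. If $n\ge2$, then $\mu(J)\le n$ by Proposition~\ref{prop:closed}. The value $n$ is attained by applying Proposition~\ref{prop:nonclosed} to the ground field $k(x_1)$ and the $n-1$ variables $x_2,\ldots,x_n$.

Finally, let $n=1$, and choose $f\in R\setminus k$. Being integrally closed, $R$ contains the integral closure of $k[f]$ in $k(x_1)$. This is the coordinate ring of an affine open subset of $\PP^1$, and so it is a principal ideal domain. Its overring $R$ is then a principal ideal domain as well, and the largest value of $\mu(J)$ is $1$.
\end{proof}

\end{document}
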